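\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\f}{\varphi}

\title{\textbf{Wiener--Hopf factorisation and $n$-tuple laws for L\'evy processes in convex sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wiener--Hopf factorisation, and the quintuple law that comes from it, describe how a real L\'evy process crosses a level. We prove that both hold for every L\'evy process in $\R^d$ when the half-line is replaced by a sublevel set of an arbitrary convex function. Nothing is assumed about the L\'evy triplet, or about the smoothness or curvature of the boundary. The two factors at a point are those of the tangent half-space, restricted to paths which stay in the convex set. They give a triangular factorisation of the Green operator, a quintuple law at first passage and a septuple law at last passage, for almost every starting point. Behind these identities is a property of the sample path: the map from the starting point to the point at which the convex function is largest preserves Lebesgue measure. For processes with a non-degenerate Gaussian part we also obtain the local scaling limit at the point furthest from the origin.
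\end{abstract}

\section{Introduction}

Our subject is the exact law of the passage of a multidimensional L\'evy process through a curved boundary. We first fix notation and recall the one-dimensional result.

Throughout, $X$ is a L\'evy process in $\R^d$ with characteristic exponent $\Psi$ and L\'evy measure $\Pi$. Its law when started from $x$ is $\p_x$, and $\p=\p_0$. We write $\mathbf e_q$ for an independent exponential time of rate $q$, and $|E|$ for the Lebesgue measure of a set $E$.

Suppose for the moment that $d=1$. Let $V$ and $\widehat V$ be the bivariate renewal measures of the ascending and descending ladder processes. Let $\tau$ be the time of first passage above $b$, let $Z$ be the supremum of $X$ strictly before $\tau$, and let $G$ be the time at which this supremum is reached.

\begin{teo}[Doney and Kyprianou \cite{DK}]\label{DK}
If $X$ is not compound Poisson and local times are suitably normalised, then for $x\le z\le b<w$,
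\[
\begin{split}
&\p_x(G\in ds,\ \tau-G\in dt,\ Z\in dz,\ X_{\tau-}\in dv,\ X_\tau\in dw)\\
&\hspace{3cm}=V(ds,dz-x)\,\widehat V(dt,z-dv)\,\Pi(dw-v).
\end{split}
\]
\end{teo}

Kyprianou, Pardo and Rivero \cite{KPR} developed this into a family of $n$-tuple laws at first and last passage. All of them rest on the independence of the two pieces into which the path is cut by its maximum \cite{GP}. In ruin theory the identity is the Gerber--Shiu measure. A portfolio of several dependent risks leads to the same question with the half-line replaced by a convex set.

Accordingly, let $\f:\R^d\to\R$ be convex and put
\[
\tau_b=\inf\{t\ge0:\f(X_t)>b\}.
\]
One may take for $\f$ a norm, the largest coordinate, or the signed distance to a convex set. When $\f$ is linear, $\f(X)$ is a L\'evy process and the classical theory carries over. See Ivanovs and Th{\o}stesen \cite{IT}, who extend a construction of Bertoin \cite{Be93}, and \cite{KMP} for explicit formulae. Otherwise $\f(X)$ is usually not even Markov. Millar's theorem \cite{Mi} still provides a conditional splitting at the maximum, but it gives no formula for the position of that maximum.

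Exact results for curved boundaries have relied on additional structure. Kyprianou, Rivero and Satitkanitkul \cite{KRS} found $n$-tuple laws for the isotropic stable process and the ball by a radial excursion theory; see also \cite{KMR}. For Brownian motion in smooth planar domains, a factorisation of the Green function follows by integrating Hadamard's variational formula \cite{HN}. Related boundary identities for stable operators in $C^{1,\gamma}$ domains are deduced from boundary regularity theory in \cite{RS,DFW,DRSV}.

We show that no such structure is needed. Theorem \ref{main} factorises the path of an arbitrary L\'evy process at the maximum of an arbitrary convex function, and Theorem \ref{quint} is the resulting extension of Theorem \ref{DK}. In this generality there are no transition densities, Harnack inequalities or boundary estimates, and the proof uses none. We show that the map from the starting point to the position of the maximum has a Jacobian which depends only on the germ of the path at a directional maximum. By a zero--one law this Jacobian is deterministic and independent of the time horizon. Letting the horizon tend to zero shows that it equals one.

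Section \ref{laws} states the factorisation and derives the passage laws. Section \ref{asym} states the scaling limit at the point of furthest reach. The main proofs are in Section \ref{proofs}. In Section \ref{stable} we express the factors of a stable process as boundary limits of Green potentials. Section \ref{egs} gives examples, one of which shows that convexity cannot be replaced by smoothness.

\section{Quintuple and septuple laws in convex sets}\label{laws}

Let $\omega$ be a c\`adl\`ag path on $[0,T]$, with $\omega_{0-}=\omega_0$. Its \emph{instants} are the times $t\in[0,T]$ together with, for each jump time $t$, a symbol $t-$ placed immediately before $t$. A continuous function $f$ attains its maximum along $\omega$ at some instant, and there is a last such instant. If $G$ is its time and $Z$ the value of $\omega$ there, the \emph{pre-maximum} and \emph{post-maximum pieces} are
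\[
\xi(s)=\omega_{(G-s)-}-Z\quad(0\le s\le G),\qquad
\eta(s)=\omega_{G+s}-Z\quad(0\le s\le T-G).
\]
For the path of $X$ on $[0,T]$ we denote these objects by $G_T,Z_T,\xi_T,\eta_T$ when $f=\f$, and by $G^\nu_T,Z^\nu_T,\xi^\nu_T,\eta^\nu_T$ when $f(y)=\nu\cdot y$. The lifetime of a piece is denoted by $\zeta$ and the closure of its range by $K(\cdot)$.

For $\nu\in\R^d$ define the $\sigma$-finite measures
\[
\N^\nu(d\xi)=e^{\zeta}\,\p(\xi^\nu_{\mathbf e_1}\in d\xi),\qquad
\widehat\N^\nu(d\eta)=e^{\zeta}\,\p(\eta^\nu_{\mathbf e_1}\in d\eta).
\]
The two pieces at time $\mathbf e_1$ are independent (Lemma \ref{half} below), so that
\begin{equation}\label{flat}
\int_0^\infty\p(\xi^\nu_T\in d\xi,\ \eta^\nu_T\in d\eta)\,dT=\N^\nu(d\xi)\,\widehat\N^\nu(d\eta).
\end{equation}
This is the Wiener--Hopf factorisation for a half-space.

Let $R$ be the set of points at which $\f$ is differentiable. It is a Borel set of full measure. For $z\in R$, call a pre-maximum piece $\xi$ and a post-maximum piece $\eta$ \emph{admissible at $z$} if, respectively,
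\[
z+K(\xi)\subset\{\f\le\f(z)\},\qquad z+K(\eta)\subset\{\f<\f(z)\}\cup\{z\}.
\]
Whenever $z$ and $\nu$ occur together, we understand that $\nu=\nabla\f(z)$. Let $\M_z$ and $\widehat\M_z$ be the restrictions of $\N^\nu$ and $\widehat\N^\nu$ to the pieces admissible at $z$, and let
\[
A_T=\{z\in R:\ \xi^\nu_T\text{ and }\eta^\nu_T\text{ are admissible at }z\}.
\]

\begin{teo}\label{main}
Let $X$ be any L\'evy process in $\R^d$ and let $\f:\R^d\to\R$ be any convex function. For each $T>0$, $\p$-almost surely, the map which sends $x$ to the position of the last maximum of $\f$ along $(x+X_t)_{t\le T}$ carries Lebesgue measure to Lebesgue measure restricted to $A_T$. Moreover, for every measurable $F\ge0$,
\begin{equation}\label{fixedT}
\int_{\R^d}\e_x\big[F(Z_T,\xi_T,\eta_T)\big]\,dx
=\int_R\e\big[F(z,\xi^\nu_T,\eta^\nu_T);\,z\in A_T\big]\,dz,
\end{equation}
and
\begin{equation}\label{WH}
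\int_0^\infty\!\!\int_{\R^d}\e_x\big[F(Z_T,\xi_T,\eta_T)\big]\,dx\,dT
=\int_R dz\iint F(z,\xi,\eta)\,\M_z(d\xi)\,\widehat\M_z(d\eta).
\end{equation}
\end{teo}

\begin{remark}
The absence of a Jacobian is a property of L\'evy paths. If $\f$ is the Euclidean norm in the plane and the path runs once round the unit circle, then the map is $x\mapsto x+x/|x|$. The image of Lebesgue measure then has density $(1-1/|z|)^+$.
\end{remark}

The renewal measures of Theorem \ref{DK} are now replaced by
\[
V_z(ds,dx)=\M_z(\zeta\in ds,\ z+\xi(\zeta)\in dx),\qquad
\widehat V_z(dt,dv)=\widehat\M_z(\zeta\in dt,\ z+\eta(\zeta)\in dv).
\]
We write $V^q_z(dx)$ and $\widehat V^q_z(dv)$ for their Laplace transforms in time. When $d=1$ and $\f(x)=x$ every piece is admissible, and we recover $V(ds,z-dx)$ and $\widehat V(dt,z-dv)$.

The first consequence is a factorisation of the Green operator. It is triangular, since both factors at $z$ are carried by $\{\f\le\f(z)\}$, and the factors do not depend on $b$.

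\begin{corollary}\label{green}
For $b\in\R$ and $q\ge0$,
\[
dx\int_0^\infty e^{-qt}\,\p_x(X_t\in dv,\ t<\tau_b)\,dt=\int_{\{\f\le b\}}V^q_z(dx)\,\widehat V^q_z(dv)\,dz.
\]
\end{corollary}

\begin{proof}
For $T\ne\tau_b$ we have $T<\tau_b$ if and only if $\f(Z_T)\le b$. The variables $T$, $X_0$ and $X_T$ are functions of $(Z_T,\xi_T,\eta_T)$, so \eqref{WH} applies.
\end{proof}

For the quintuple law, write $\tau=\tau_b$. Let $G$ and $Z$ be the time and position of the last maximum of $\f(X)$ over the instants up to $\tau-$.

\begin{teo}\label{quint}
For every $X$, every convex $\f$ and every $b\in\R$, we have on $\f(z)\le b<\f(w)$,
\[
\begin{split}
&dx\,\p_x(G\in ds,\ \tau-G\in dt,\ Z\in dz,\ X_{\tau-}\in dv,\ X_\tau\in dw)\\
&\hspace{3cm}=dz\,V_z(ds,dx)\,\widehat V_z(dt,dv)\,\Pi(dw-v).
\end{split}
\]
\end{teo}

\begin{proof}
Let $G_{T-}$ and $Z_{T-}$ refer to the instants up to $T-$. On the event in question, $\tau$ is the only jump time $T$ with $\f(Z_{T-})\le b<\f(X_T)$. Take a measurable $F\ge0$ which vanishes unless $\f(z)\le b<\f(w)$. Since $X$ is continuous at almost every time, the compensation formula gives
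\[
\begin{split}
&\e_x\big[F(x,G,\tau-G,Z,X_{\tau-},X_\tau);\,\tau<\infty\big]\\
&\qquad=\int_0^\infty dT\;\e_x\int F(x,G_T,T-G_T,Z_T,X_T,X_T+y)\,\Pi(dy).
\end{split}
\]
Integrate over $x$ and apply \eqref{WH}.
\end{proof}

\begin{remark}
Like Theorem \ref{DK}, this concerns passage with a strictly positive overshoot, and does not describe creeping. It determines the law for almost every $x$, and hence for every absolutely continuous initial distribution.

If $X_\varepsilon$ has a density, we may also fix any $x$. Write $\p_x(X_\varepsilon\in dy,\ \f(Z_\varepsilon)\le c)=p_\varepsilon(x,y;c)\,dy$, with $p_\varepsilon$ non-decreasing and right-continuous in $c$. By the Markov property at time $\varepsilon$, the quintuple has on $\{s>\varepsilon\}$ the law
\[
dz\Big(\int_{y\in\R^d}p_\varepsilon(x,y;\f(z))\,V_z(ds-\varepsilon,dy)\Big)\widehat V_z(dt,dv)\,\Pi(dw-v).
\]
\end{remark}

We turn to last passage. Let $U=\sup\{t\le\mathbf e_q:\f(X_t)>b\}$, with $\sup\emptyset=0$. Let $D$ and $Z'$ be the time and position of the last maximum of $\f(X)$ on $[U,\mathbf e_q]$. They play the part of the future infimum in \cite{KPR}.

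\begin{corollary}\label{sept}
On $\f(z)\le b<\f(v)$,
\[
\begin{split}
&dx\,\p_x(U\in dr,\,X_{U-}\in dv,\,X_U\in dw,\,D-U\in ds,\,Z'\in dz,\,\mathbf e_q-D\in dt,\,X_{\mathbf e_q}\in dy)\\
&\qquad=qe^{-q(r+s+t)}\,dz\,V_z(ds,dw)\,\widehat V_z(dt,dy)\,\Pi(w-dv)\,dr\,\p(v-X_r\in dx).
\end{split}
\]
\end{corollary}

\begin{proof}
On this event $U$ is the only jump time $r<\mathbf e_q$ such that $\f(X_{r-})>b$ and $\f(X)\le b$ on $[r,\mathbf e_q]$. By the strong Markov property and the compensation formula, the left-hand side equals
\[
\begin{split}
&e^{-qr}dr\,dx\,\p_x(X_r\in dv)\,\Pi(dw-v)\\
&\qquad\times\p_w(G_{\mathbf e_q}\in ds,\ Z_{\mathbf e_q}\in dz,\ \mathbf e_q-G_{\mathbf e_q}\in dt,\ X_{\mathbf e_q}\in dy).
\end{split}
\]
Translation invariance gives
\[
dx\,\p_x(X_r\in dv)\,\Pi(dw-v)=dw\,\Pi(w-dv)\,\p(v-X_r\in dx).
\]
It remains to apply \eqref{WH} to $dw\,\p_w$.
\end{proof}

\section{Asymptotic laws at the point of furthest reach}\label{asym}

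Suppose that the Gaussian component $B$ of $X$ has an invertible covariance matrix. For $\nu\ne0$, let $\mathbf Q^\nu$ be the law of two independent copies of $B$ conditioned to stay in $\{y:\nu\cdot y<0\}$. Keep each piece constant after its lifetime, and put $\sigma_n\xi(s)=\sqrt n\,\xi(s/n)$. Ivanovs and Th{\o}stesen \cite[Corollary 6]{IT} proved that
\begin{equation}\label{ITzoom}
(\sigma_n\xi^\nu_T,\sigma_n\eta^\nu_T)\Longrightarrow\mathbf Q^\nu,\qquad n\to\infty.
\end{equation}
They left the local behaviour at the point furthest from the origin as a conjecture. The difficulty is that the direction then depends on the whole path. That problem is the case $\f(y)=|y|$ and $x=0$ of the following result.

\begin{teo}\label{zoom}
Let $X$ be as above and let $\f$ be convex with $\nabla\f\ne0$ almost everywhere. For every $x\in\R^d$ and $T>0$, the point $Z_T$ has a density under $\p_x$, and the law of $(Z_T,\sigma_n\xi_T,\sigma_n\eta_T)$ converges weakly to
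\[
\p_x(Z_T\in dz)\,\mathbf Q^{\nabla\f(z)}(d\xi,d\eta).
\]
\end{teo}

\section{Proof of Theorems \ref{main} and \ref{zoom}}\label{proofs}

The first two lemmas are deterministic. Fix a c\`adl\`ag path $\omega$ on $[0,T]$. For a closed interval $I$ of instants, let $z_I(x)$ be the position of the last maximum of $\f$ along $x+\omega$ on $I$. With $B(z,r)$ denoting a ball, put
\[
\mu_I(E)=|\{x:z_I(x)\in E\}|,\qquad
J_I(z)=\limsup_{n\to\infty}\frac{\mu_I(B(z,1/n))}{|B(z,1/n)|}.
\]
Both $\mu_I$ and $J_I$ are unchanged when the path on $I$ is translated in space or in time. When $I$ consists of all instants we write $z(x)$, $\mu$ and $J$.

\begin{lemma}\label{contr}
\begin{enumerate}
\item[(i)] If $z=z_I(x)\in R$, then the last maxima of $\f(x+\omega)$ and of $\nu\cdot\omega$ on $I$ occur at the same instant.
\item[(ii)] $\mu_I(E)\le|E|$ for every Borel set $E$. In particular $0\le J_I\le1$, and $J_I$ is a density of $\mu_I$.
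\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u$ be the instant of the last maximum of $\f(x+\omega)$. For $v\in I$, convexity gives
\[
\nu\cdot(\omega_v-\omega_u)\le\f(x+\omega_v)-\f(z)\le0,
\]
and the last inequality is strict when $v>u$.

(ii) Enumerate the jump times as $(t_k)$ and set $\ell_t=t+\sum_{t_k\le t}2^{-k}$. Then $\ell$ is strictly increasing on instants, and $\Gamma=\{(\omega_u,\ell_u):u\in I\}$ is compact. Let $\Gamma_n\subset\Gamma$ be a finite $n^{-2}$-net. Given $x$, let $(y_n,l_n)$ maximise $\f(x+y)+l/n$ over $(y,l)\in\Gamma_n$, with ties decided in favour of the largest $l$. Put $z_n(x)=x+y_n$.

If $z=z_n(x)\in R$, the inequality used in (i) shows that $(y_n,l_n)$ is also the maximiser of $\nu\cdot y+l/n$ with the largest $l$. Hence $z$ determines $y_n$, and therefore $x$. So $z_n$ acts by translation on each set of a finite Borel partition of $\R^d$, and the translated sets overlap only outside $R$. It follows that $|z_n^{-1}(E)|\le|E|$.

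Now fix $x$, and let $(y^*,l^*)\in\Gamma$ correspond to the last maximum of $\f(x+\omega)$ on $I$. As $\f$ is locally Lipschitz,
\[
\f(x+y_n)+l_n/n\ge\f(x+y^*)+l^*/n-O(n^{-2}).
\]
Also $\f(x+y_n)\le\f(x+y^*)$. Thus $\f(x+y_n)\to\f(x+y^*)$ and $\liminf l_n\ge l^*$, so the only limit point of $(y_n,l_n)$ is $(y^*,l^*)$. Therefore $z_n\to z_I$ pointwise. Fatou's lemma gives (ii) for open sets, and outer regularity extends it to Borel sets. The last assertion is Lebesgue's differentiation theorem.
\end{proof}

For $z\in R$ let $u(z)$ be the instant of the last maximum of $\nu\cdot\omega$, and let $\xi^\nu,\eta^\nu$ be the corresponding pieces. Let $A$ be the set of $z\in R$ at which both are admissible. Equivalently, $z\in A$ when the last maximum of $\f$ along $z-\omega_{u(z)}+\omega$ occurs at $u(z)$. By Lemma \ref{contr},
\begin{equation}\label{carried}
z(x)\in A\quad\text{for almost every }x.
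\end{equation}

Call a piece \emph{active} if it starts from $0$ and has positive lifetime. A \emph{germ function} is a bounded Borel function of a pair of pieces which, for every $\varepsilon>0$, depends only on which pieces are active and on the restrictions of those pieces to $[0,\varepsilon]$.

\begin{lemma}\label{local}
There is a Borel function $j(z;\xi,\eta)$ with values in $[0,1]$, which is a germ function for each $z$, such that for every $T$ and every $\omega$,
\[
J(z)=j(z;\xi^\nu,\eta^\nu)\quad\text{for almost every }z\in A.
\]
\end{lemma}

\begin{proof}
Fix $I$, and let $z\in A$ satisfy $u(z)\in I$. Then $u(z)$ is also the instant of the last maximum of $\nu\cdot\omega$ on $I$. By Lemma \ref{contr}(i), each of the equations $z(x)=z$ and $z_I(x)=z$ forces $x=z-\omega_{u(z)}$. Since $z\in A$, this $x$ solves both. Hence $\mu$ and $\mu_I$ agree on $\{z\in A:u(z)\in I\}$, and $J=J_I$ almost everywhere on that set.

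Let $C$ be the countable set consisting of $0$, $T$ and the instants $t-$ and $t$ of all jumps. Let $m$ be the sum of Lebesgue measure on $[0,T]$ and counting measure on $C$. By Fubini's theorem, almost every $z\in A$ satisfies
\begin{equation}\label{fub}
J_{[u,v]}(z)=J(z)\quad\text{for $m\otimes m$-almost every }(u,v)\text{ with }u\le u(z)\le v.
\end{equation}

Let $g$ be the time of $u(z)$. For small $a,a'>0$ define an interval $I(a,a')$ as follows. Its left end is $g-a$ if $\xi^\nu$ is active, and $u(z)$ otherwise. Its right end is $g+a'$ if $\eta^\nu$ is active, and $u(z)$ otherwise. Up to translation, the path on $I(a,a')$ is obtained by joining initial segments of the active pieces, the first of them reversed. This joining makes sense for any pair of pieces, so
\[
j=\limsup_{n\to\infty}\ n^2\int_0^{1/n}\!\!\int_0^{1/n}J_{I(a,a')}(z)\,da\,da'
\]
defines a germ function, jointly Borel in $z$ and the pieces. If either piece is inactive, then $u(z)\in C$. In all cases, therefore, \eqref{fub} gives $j=J(z)$.
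\end{proof}

The probabilistic input concerns half-spaces only.

\begin{lemma}\label{half}
Let $\nu\in\R^d$.
\begin{enumerate}
\item[(i)] The pieces $\xi^\nu_{\mathbf e_1}$ and $\eta^\nu_{\mathbf e_1}$ are independent.
\item[(ii)] For each germ function $\Phi$ there is a constant $c$, not depending on $T$, such that $\Phi(\xi^\nu_T,\eta^\nu_T)=c$ almost surely for each $T>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=\nu\cdot X$, and let $(\mathcal F_t)$ be the completed filtration of $X$. Suppose first that $Y$ is neither zero nor compound Poisson. Part (i) is then \cite[Proposition 11]{IT}, applied to the infimum in the direction $-\nu$. For (ii) we use two further results of that paper.
\begin{itemize}
\item Each of the two pieces is either almost surely active for every $T$, or almost surely inactive for every $T$. Which case holds depends on the regularity of $0$ for the half-lines for $Y$ \cite[Lemma 1]{IT}.
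\item There is a pair of processes, constructed from $X$ and not depending on $T$, with the following property. Kill them at the respective times spent by $Y$ in $(0,\infty)$ and in $(-\infty,0)$ before $T$. The killed pair is $\mathcal F_T$-measurable and has the law of $(\xi^\nu_T,\eta^\nu_T)$. This is \cite[Theorem 2]{IT} and the construction preceding it, due to Bertoin \cite{Be93} when $d=1$.
\end{itemize}
Let $\Phi_T$ be the value of $\Phi$ on the killed pair. For two horizons $T$ and $T'$, the same pieces are active and they agree near time $0$. So $\Phi_T=\Phi_{T'}$ almost surely. Hence $\Phi_T$ is $\mathcal F_{0+}$-measurable, and Blumenthal's law gives (ii).

Now let $Y$ be zero or compound Poisson, with running maximum $\overline Y$. The last maximum occurs either at $T$ or just before a downward jump of $Y$. Let $o$ be the zero path of lifetime zero. For $F,H\ge0$, the compensation formula gives
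\[
\begin{split}
\int_0^\infty\e\big[F(\xi^\nu_T)H(\eta^\nu_T)\big]dT
&=\e\int_0^\infty\1_{\{Y_t=\overline Y_t\}}F(\xi^\nu_t)\,dt\\
&\quad\times\Big(H(o)+\int_{\nu\cdot y<0}\Pi(dy)\int_0^\infty\e_y\big[H(X|_{[0,s]});\,\overline Y_s<0\big]ds\Big).
\end{split}
\]
This product form proves (i).

For (ii), write $X=X'+X''$, where $X'$ is the sum of the jumps of $X$ which change $Y$. The two terms are independent L\'evy processes, and $g=G^\nu_T$ is a strictly positive function of $X'$. The post-maximum piece is inactive. Near time $0$ the pre-maximum piece equals $X''_{(g-s)-}-X''_{g-}$. Given $X'$, this process has the law of $-X''$ on $[0,g]$. Blumenthal's law for $-X''$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the deterministic lemmas to the path of $X$ on $[0,T]$ under $\p$, and write $\mu_T$ for $\mu$. By Lemma \ref{half}(ii), for each $z\in R$ there is $c(z)\in[0,1]$, not depending on $T$, such that
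\[
j(z;\xi^\nu_T,\eta^\nu_T)=c(z)\quad\text{almost surely}.
\]
Taking expectations shows that $c$ is measurable. Lemmas \ref{contr} and \ref{local}, together with \eqref{carried} and Fubini's theorem, show that for each $T$, almost surely,
\begin{equation}\label{cz}
\mu_T(dz)=c(z)\1_{A_T}(z)\,dz.
\end{equation}

Let $E$ be a ball. We have $|z(x)-x|\le\sup_{t\le T}|X_t|$ for all $x$, and this bound tends to $0$ with $T$. Hence $\mu_T(E)\to|E|$ almost surely as $T\downarrow0$. By bounded convergence and \eqref{cz},
\begin{equation}\label{mass}
|E|=\lim_{T\downarrow0}\e\,\mu_T(E)\le\int_Ec(z)\,dz.
\end{equation}
Since $c\le1$, it follows that $c=1$ almost everywhere. So \eqref{cz} is the first assertion of the theorem.

By Lemma \ref{contr}(i), whenever $z=z(x)\in R$ the pieces of $x+X$ at the last maximum of $\f$ are $\xi^\nu_T$ and $\eta^\nu_T$. The left-hand side of \eqref{fixedT} is therefore $\e\int F(z,\xi^\nu_T,\eta^\nu_T)\,\mu_T(dz)$, which proves \eqref{fixedT}. Integrating over $T$ and using \eqref{flat} gives \eqref{WH}.
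\end{proof}

\begin{proof}[Proof of Theorem \ref{zoom}]
We first check that $G_T>0$ almost surely. This is clear if $x$ minimises $\f$, because we take the last maximum. Otherwise $\f$ has a subgradient $\nu_0\ne0$ at $x$. Then $\f(X_t)-\f(x)\ge\nu_0\cdot(X_t-x)$, and the right-hand side is positive at arbitrarily small times.

Fix $\varepsilon\in(0,T)$. Let $(\tilde Z,\tilde\xi,\tilde\eta)$ be the decomposition at the last maximum of $\f$ of the path on $[\varepsilon,T]$. On $\{G_T>\varepsilon\}$ we have $\tilde Z=Z_T$, and the pieces agree with $\xi_T,\eta_T$ near time $0$. As $X_\varepsilon$ has a density, \eqref{fixedT} shows that the law of $(\tilde Z,\tilde\xi,\tilde\eta)$ on this event has the form
\[
W(z,\xi,\eta)\,dz\,\mathbf P^\nu(d\xi,d\eta).
\]
Here $\mathbf P^\nu$ is the law of $(\xi^\nu_{T-\varepsilon},\eta^\nu_{T-\varepsilon})$ and $W$ is integrable. Letting $\varepsilon\downarrow0$ shows that $Z_T$ has a density.

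Fix $z$ such that $\nu\ne0$ and $W_z=W(z,\cdot,\cdot)$ is integrable. Under $\mathbf P^\nu$ both pieces are active. Let $\mathcal G_\delta$ be generated by their restrictions to $[0,\delta]$. By Lemma \ref{half}(ii), $\bigcap_\delta\mathcal G_\delta$ is trivial, so $\mathbf P^\nu(W_z\mid\mathcal G_\delta)\to\mathbf P^\nu(W_z)$ in $L^1$ as $\delta\downarrow0$.

Let $f$ be a bounded continuous function of a pair of paths restricted to a bounded time interval. For each $\delta$, the function $f(\sigma_n\xi,\sigma_n\eta)$ is $\mathcal G_\delta$-measurable when $n$ is large. Together with \eqref{ITzoom}, this gives
\[
\mathbf P^\nu\big(W_z\,f(\sigma_n\xi,\sigma_n\eta)\big)\longrightarrow\mathbf P^\nu(W_z)\,\mathbf Q^\nu(f).
\]
For bounded measurable $\psi$, dominated convergence now yields
\[
\e_x\big[\psi(Z_T)f(\sigma_n\xi_T,\sigma_n\eta_T);\,G_T>\varepsilon\big]\longrightarrow
\e_x\big[\psi(Z_T)\,\mathbf Q^{\nabla\f(Z_T)}(f);\,G_T>\varepsilon\big].
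\]
Finally let $\varepsilon\downarrow0$.
\end{proof}

\section{The factors of a stable process}\label{stable}

In this section $X$ is strictly $\alpha$-stable, and no projection $\nu\cdot X$ with $\nu\ne0$ is monotone. We assume that $\f$ has bounded sublevel sets and that $\nabla\f\ne0$ almost everywhere. The spectral measure may be asymmetric and singular.

Fix $z\in R$ with $\nu\ne0$, and put $\rho=\p(\nu\cdot X_1>0)$ and $\hat\rho=1-\rho$. By the one-dimensional theory \cite[Chapters VI and VIII]{Be96}, the renewal functions of $\nu\cdot X$ are
\[
h(\varepsilon)=\N^\nu(|\nu\cdot\xi(\zeta)|\le\varepsilon)=\frac{\varepsilon^{\alpha\rho}}{a\,\Gamma(1+\alpha\rho)},\qquad
\hat h(\varepsilon)=\widehat\N^\nu(|\nu\cdot\eta(\zeta)|\le\varepsilon)=\frac{\varepsilon^{\alpha\hat\rho}}{\hat a\,\Gamma(1+\alpha\hat\rho)},
\]
where $a\hat a=|\Psi(\nu)|$. Let $\mathcal U_bf(x)=\e_x\int_0^{\tau_b}f(X_t)\,dt$, and let $\widehat{\mathcal U}_b$ be the same operator for $-X$.

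\begin{proposition}\label{trace}
Let $f$ be bounded and continuous, and let $k\in\R^d$ satisfy $\nu\cdot k=1$. Then
\[
\widehat V^0_z(f)=\lim_{\varepsilon\downarrow0}\frac{\mathcal U_{\f(z)}f(z-\varepsilon k)}{h(\varepsilon)},\qquad
V^0_z(f)=\lim_{\varepsilon\downarrow0}\frac{\widehat{\mathcal U}_{\f(z)}f(z-\varepsilon k)}{\hat h(\varepsilon)}.
\]
\end{proposition}

\begin{proof}
Time reversal exchanges the two statements, so we prove the first. Rescale space by $\lambda$ and time by $\lambda^\alpha$. The product in \eqref{flat} is mapped to a multiple of itself, and hence so is each factor. The formulae for $h$ and $\hat h$ show that the multiples are $\lambda^{-\alpha\rho}$ and $\lambda^{-\alpha\hat\rho}$.

Let $Q$ be $\N^\nu$ conditioned on $|\nu\cdot\xi(\zeta)|\le1$. Put $S=\{\f\le\f(z)\}-z$ and $w=-k-\xi(\zeta)$, so that $\nu\cdot w<0$ $Q$-almost surely. By \eqref{flat} and scaling, the first ratio equals
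\[
\iint\1_{\{\varepsilon(w+K(\xi)\cup\{0\})\subset S\}}\,\1_{\{\varepsilon w+K(\eta)\subset S\}}\,f(z+\varepsilon w+\eta(\zeta))\,Q(d\xi)\,\widehat\N^\nu(d\eta),
\]
where $w$ is added to every point of $K(\xi)\cup\{0\}$. The integrand is bounded and, as $S$ is bounded, it vanishes outside a fixed set of finite measure. The first indicator tends to $1$ because $\f$ is differentiable at $z$.

Let $C_\lambda=\{\eta:\lambda K(\eta)\subset S\}$. These sets decrease in $\lambda$, and $\widehat\N^\nu(C_\lambda)=\lambda^{-\alpha\hat\rho}\widehat\N^\nu(C_1)<\infty$. So almost every $\eta\in C_1$ lies in $C_\lambda$ for some $\lambda>1$. For such $\eta$ and $y\in K(\eta)$, the point $\varepsilon w+y$ is a convex combination of $\lambda y$ and $\varepsilon w\lambda/(\lambda-1)$. Both lie in $S$ for small $\varepsilon$, so the second indicator tends to $1$. Such an $\eta$ is also admissible: for $y\ne0$ in $K(\eta)$, the convex function $r\mapsto\f(z+ry)-\f(z)$ is negative for small $r>0$ and non-positive at $\lambda$, hence negative at $1$.

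If $\eta\notin C_1$, then it is not admissible and the second indicator tends to $0$. The result follows by dominated convergence.
\end{proof}

Combining this with Corollary \ref{green} gives an integrated Hadamard formula. For bounded continuous $f$ and $g$,
\[
\begin{split}
\int f\,\mathcal U_bg\,dx=\int_{\{\f\le b\}}&|\Psi(\nu)|\,\Gamma(1+\alpha\rho)\,\Gamma(1+\alpha\hat\rho)\\
&\times\lim_{\varepsilon\downarrow0}\frac{\widehat{\mathcal U}_{\f(z)}f(z-\varepsilon k)\ \mathcal U_{\f(z)}g(z-\varepsilon k)}{\varepsilon^\alpha}\,dz,
\end{split}
\]
where $\nu$, $\rho$ and $k$ depend on $z$. For the isotropic process and $|\nu|=1$ the constant is $\Gamma(1+\alpha/2)^2$, as in \cite{RS,DFW}.

\section{Some examples}\label{egs}

\subsection{Curved boundaries on the line}

Let $Y$ be any real L\'evy process and let $\beta:\R\to\R$ be concave. Take $X_t=(t,Y_t)$ and $\f(t,y)=y-\beta(t)$. For almost every initial time and position, Theorem \ref{quint} gives the joint law of the time at which $Y$ jumps over $\beta$, the overshoot, the undershoot, and the time and place of the previous closest approach to the curve. A convex lower boundary $\gamma$ is included by taking $\f(t,y)=\max\{y-\beta(t),\gamma(t)-y\}$.

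\subsection{Balls}

Take $\f(y)=|y|^2$, so that $\nu=2z$. Let $\Phi_z$ be the indicator of the event that each active piece stays in $\{y:|z+y|\le|z|\}$ for a positive time. This is a germ function, so it is almost surely a constant, and it equals $1$ on $\{z\in A_T\}$. As in \eqref{mass}, the constant is $1$ for almost every $z$.

Write $z=r\theta$ and let $r\downarrow0$ through such points. We conclude that for every L\'evy process and almost every unit vector $\theta$, an active post-maximum piece almost surely satisfies
\[
|\eta^\theta_T(s)|^2=o\big(|\theta\cdot\eta^\theta_T(s)|\big),\qquad s\downarrow0.
\]
Thus the process conditioned to stay in a half-space starts inside every tangent ball. Exceptional directions do occur. If $X_t=(-t,B_t)$ with $B$ a linear Brownian motion and $\theta=(1,0)$, then the piece is $X$ itself and $B_s^2/s$ is unbounded near $0$.

\subsection{Convexity cannot be replaced by smoothness}

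Let $X=(Y,B)$, where $B$ is a linear Brownian motion and $Y$ is an independent stable subordinator of index less than $1/2$. This process has smooth transition densities. Let $\f(y)=y_1-y_2^2$, a polynomial whose gradient never vanishes.

Start from any point, and work on the event that $B$ has a zero before $T$. Let $g$ be the last such zero. Then $\f(X_t)\le Y_g=\f(X_g)$ for $t\le g$. After $g$ the process $|B|$ is a Brownian meander, so $B_{g+s}^2\ge cs^2$ for $s\le T-g$, with some random $c>0$.

On the other hand $Y_s-Y_0=o(s^2)$ almost surely as $s\downarrow0$, and the increment of $Y$ over a fixed interval is arbitrarily small with positive probability. Given $B$, it follows that with positive probability $Y_{g+s}-Y_g<cs^2$ for all $0<s\le T-g$. In that case $Z_T=X_g$, which lies on the line $\{y_2=0\}$. So the law of $Z_T$ charges this line from every starting point, and no identity of the form \eqref{WH} can hold.

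\end{document}
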